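\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
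\newcommand{\fN}{\mathfrak{N}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acrys}{A_{\mathrm{crys}}}
\newcommand{\Ast}{\widehat{A}_{\mathrm{st}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Torsion crystalline cohomology and \'etale cohomology]{Comparison of torsion crystalline cohomology and \'etale cohomology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Li and Liu: for a smooth proper formal scheme over a $p$-adic ring of integers of ramification index $e$, the mod $p^n$ crystalline cohomology in degree $i$ is a Breuil module and recovers \'etale cohomology whenever $ei<p-1$. The main tool is an explicit filtered map from divided power envelopes to prismatic envelopes. It replaces derived de Rham cohomology, the Nygaard filtration, and the comparison of syntomic cohomology with nearby cycles.
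\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $W$ is the ring of Witt vectors of a perfect field $k$ of characteristic $p$, and $K/W[1/p]$ is totally ramified of degree $e$, with absolute Galois group $G_K$. Choose a uniformizer $\pi$, with minimal polynomial $E\in W[u]$. Put $\fS=W[\![u]\!]$, and write $S$ for the $p$-completed divided power (PD) envelope of $\fS\to\cO_K$, $u\mapsto\pi$. A subscript $n$ means reduction modulo $p^n$. Given a smooth proper $p$-adic formal scheme $X$ over $\cO_K$, one would like to recover the \'etale cohomology of its geometric generic fiber $X_{\bar\eta}$, with coefficients in $\Z/p^n$, from the crystalline cohomology of $X_n$.

For schemes with $e=1$, this was done in degrees $i\le p-2$ by Fontaine--Messing \cite{FM} and Kato \cite{Kato}. Breuil \cite{Bre} treated semistable schemes by means of filtered modules over $S$ and a functor $T_{\st,\star}$ from these to Galois representations. Caruso \cite{Car} allowed ramification, assuming $e(i+1)<p-1$, or $ei<p-1$ if $n=1$. In the case of good reduction, Li and Liu obtained the following result, of which this paper gives a new proof.

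\begin{theorem}[{\cite[Theorem 1.2]{LL1}}]\label{main}
Let $X$ be a smooth proper $p$-adic formal scheme over $\cO_K$, let $n\ge1$, and suppose $0\le ei<p-1$. Put $M=\rH^i_{\crys}(X_n/S_n)$. Then $\rH^i_{\crys}(X_n/S_n,\cI^{[i]})\to M$ is injective. Its image, the divided Frobenius and the Gauss--Manin connection make $M$ a Breuil module, and there is a $G_K$-equivariant isomorphism
\[
T_{\st,\star}(M)\simeq \rH^i_{\et}(X_{\bar\eta},\Z/p^n)(i).
\]
\end{theorem}

Here $\cI$ is the PD ideal of the crystalline structure sheaf. The bound on $ei$ is sharp, by an example in \cite{LL2}.

\begin{remark}\leavevmode
\begin{enumerate}
\item The proof in \cite{LL1} compares prismatic with derived de Rham cohomology, proves a rigidity theorem for the latter, and matches the Nygaard and Hodge filtrations by quasisyntomic descent. It then identifies the filtration on $M$ by comparing syntomic cohomology with nearby cycles \cite{BMS2,AMMN}. It also uses the equivalence between Kisin and Breuil modules \cite{CL}, and Caruso's theorem. The sequel \cite{LL2} removes the appeal to Caruso's theorem and keeps the other steps. That is the shortest earlier route known to us.
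\item None of the ingredients in (1) is used here. From prismatic theory we take prismatic envelopes, base change, and the Hodge--Tate and \'etale comparisons of Bhatt--Scholze \cite{BS}, all of which \cite{LL1} also needs. The rest is classical crystalline cohomology and semilinear algebra.
\item The paper \cite{LL1} also contains comparisons over general base prisms, and a necessary and sufficient condition for $M$ to be a Breuil module when $i\le p-2$. We neither use nor reprove these.
\end{enumerate}
\end{remark}

Here is the strategy. Let $\fM^j$ be the $j$-th mod $p^n$ prismatic cohomology group of $X$ over $\fS$, with linearized Frobenius $\Phi\colon\varphi^*\fM^j\to\fM^j$. As in \cite{LL1}, we show that $M=S\otimes_\fS\varphi^*\fM^i$, and that its filtration is the preimage of $\Fil^iS\otimes\fM^i$ under $1\otimes\Phi$. Our starting point is that $1\otimes\Phi$ has a direct geometric definition. An equation $f$ of $X$ in an ambient space becomes divisible by $E$ in the prismatic envelope $B$. Hence the PD envelope maps to $S\hot_\fS B$ by
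\[
\rho\colon\ \frac{f^l}{l!}\longmapsto \frac{E^l}{l!}\otimes\Big(\frac fE\Big)^l .
\]
This map visibly respects filtrations, and the Hodge--Tate comparison computes it on graded pieces. Nakayama's lemma then gives the following statement, in which $e$ is arbitrary.

\begin{theorem}[{see \S\ref{sec-fil}}]\label{key}
Let $0\le i\le p-2$.
\begin{enumerate}
\item For $j\le i+1$, the kernel of $\Phi\colon\varphi^*\fM^j\to\fM^j$ is killed by $E^i$.
\item There is an exact sequence of $\fS$-modules
\[
\varphi^*\fM^{i-1}\to \rH^{i-1}_{\crys}(\cO/\cI^{[i]})\to\fM^i\xrightarrow{\ \psi\ }\varphi^*\fM^i\to \rH^i_{\crys}(\cO/\cI^{[i]})
\]
with $\Phi\psi=E^i$ and $\psi\Phi=E^i$. The crystalline cohomology is that of $X_n/S_n$, and the outer maps are induced by the comparison map $\alpha$ of \S\ref{sec-comp}.
\end{enumerate}
\end{theorem}

When $ei<p-1$, part (1) excludes $u$-torsion in $\fM^i$ and $\fM^{i+1}$ by the argument of \cite{LL2}, and part (2) determines the filtration on $M$ by a diagram chase. The map $\rho$ also turns the computation of the Galois representation into an equation over $\Ainf$.

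In \S\ref{sec-prelim} we state the results we quote and set up explicit complexes. The two comparison maps are built in \S\ref{sec-comp}, and Theorem \ref{key} is proved in \S\ref{sec-fil}. The Breuil module structure is obtained in \S\ref{sec-breuil}, and the Galois representation in \S\ref{sec-etale}.

\section{Preliminaries}\label{sec-prelim}

Fix $X$, an integer $n\ge1$, and an integer $0\le i\le p-2$. The hypothesis $ei<p-1$ is imposed only from \S\ref{sec-breuil} on. We write $\gamma_l$ for the $l$-th divided power.

\subsection{Breuil modules}
The Frobenius $\varphi$ of $\fS$ and $S$ extends that of $W$ by $\varphi(u)=u^p$. It is finite free on $\fS$. Let $\Fil^hS$ be the closed ideal generated by the $\gamma_l(E)$ with $l\ge h$, and put $\Fil^hS=S$ for $h\le0$. For $h\le p-1$ we have $\varphi_h=p^{-h}\varphi\colon\Fil^hS\to S$, and $c=\varphi_1(E)$ is a unit. The rings $S$ and $S/\Fil^hS$ are $p$-torsion free, and
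\begin{equation}\label{small}
S/\Fil^hS=\fS/E^h\qquad(0\le h\le p).
\end{equation}

\begin{definition}
A \emph{Breuil module} is a quadruple $(M,\Fil^iM,\varphi_i,\nabla)$ with the following properties.
\begin{enumerate}
\item[(B1)] $M$ is a finite direct sum of $S$-modules of the form $S_m$, and $\Fil^iM$ is a submodule containing $\Fil^iS\cdot M$.
\item[(B2)] $\varphi_i\colon\Fil^iM\to M$ is $\varphi$-semilinear, its image generates $M$, and $c^i\varphi_i(sx)=\varphi_i(s)\varphi_i(E^ix)$ for $s\in\Fil^iS$ and $x\in M$.
\item[(B3)] $\nabla\colon M\to M$ is a derivation over $d/du$, the operator $E\nabla$ preserves $\Fil^iM$, and $c\nabla\varphi_i(x)=u^{p-1}\varphi_i(E\nabla x)$ for $x\in \Fil^iM$.
\item[(B4)] $(M,\Fil^iM,\varphi_i)$ is an iterated extension, exact also on $\Fil^i$, of triples that satisfy (B1) and (B2) and are killed by $p$.
\end{enumerate}
\end{definition}

With $N=-u\nabla$, conditions (B1)--(B3) give an object of the category of \cite[\S2.1]{Car}. Condition (B4) is the finiteness condition of \cite[\S6.3]{LL1}. We impose both, so that Theorem \ref{main} holds under either convention. The functor $T_{\st,\star}$ is recalled in \S\ref{sec-Tst}.

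\subsection{Prismatic and crystalline cohomology}
In the next statement all quotients of complexes are derived.

\begin{theorem}[{\cite[Theorems 1.8 and 6.3]{BS}}]\label{BS}
Let $(A,(\varpi))$ be a bounded prism and $Z$ a smooth $p$-adic formal scheme over $A/\varpi$, with prismatic cohomology $\RG_\Delta(Z/A)$.
\begin{enumerate}
\item If $Z=\Spf R$, the structure map $R\to\rH^0(\RG_\Delta(Z/A)/\varpi)$ extends to an isomorphism of graded algebras $\Omega^*_{R/(A/\varpi)}\simeq\rH^*(\RG_\Delta(Z/A)/\varpi)$. It sends $df$ to the Bockstein $\beta_\varpi(f)$.
\item If $Z$ is proper, $\RG_\Delta(Z/A)$ is a perfect complex and commutes with base change of bounded prisms.
\item If $Z$ is proper and the prism is perfect, $\RG_{\et}(Z_\eta,\Z/p^n)$ is functorially the fiber of $\varphi-1$ on $(\RG_\Delta(Z/A)/p^n)[1/\varpi]$.
\end{enumerate}
\end{theorem}

Let $\Spf R\subset X$ be an affine open, put $\Omega^j_R=\Omega^j_{R/\cO_K}$, and choose a smooth formal lift $\widetilde R$ of $R$ over $\fS$. The filtered Poincar\'e lemma \cite[Theorem 7.2]{BO} gives
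\begin{equation}\label{poincare}
\RG_{\crys}(R_n/S_n,\cI^{[h]})\simeq\big[\Fil^hS_n\otimes_\fS\widetilde R\to\Fil^{h-1}S_n\otimes_\fS\Omega^1_{\widetilde R/\fS}\to\cdots\big],
\end{equation}
compatibly with products, with the action of the filtered ring $S$, and with change of $h$ and $n$. The Frobenius twist of the smooth $S_1$-algebra $S_1\otimes_\fS\widetilde R$ is $S_1\otimes_{\varphi,\cO_K}R$. So the Cartier isomorphism \cite[Theorem 7.2]{Katz} is an isomorphism of graded $S_1$-algebras
\begin{equation}\label{cartier}
S_1\otimes_{\varphi,\cO_K}\Omega^*_R\simeq\rH^*_{\crys}(R_1/S_1),\qquad f\mapsto\tilde f^p,\quad df\mapsto\tilde f^{p-1}d\tilde f=\beta_p(\tilde f^p),
\end{equation}
where $\tilde f$ denotes any lift of $f$.

\subsection{Envelopes}

\begin{construction}\label{envelopes}
Let $R$ be as above, and let $\Sigma$ be a finite family of topological generators of the $\cO_K$-algebra $R$. For $m\ge0$, take variables $x_{s,a}$ with $s\in\Sigma$ and $0\le a\le m$. Let $P^m$ be the polynomial $\fS$-algebra and $F^m$ the free $\delta$-$\fS$-algebra on these variables, both $(p,E)$-completed. Thus $F^m$ is a completed polynomial algebra over $P^m$ on the $\delta^l(x_{s,a})$ with $l\ge1$. Let $J^m$ be the kernel of $P^m\to R$, $x_{s,a}\mapsto s$. Locally along $\Spf R$, it is generated by $E$ and part of a system of \'etale coordinates. Define
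\[
B^m=\text{the prismatic envelope of }J^mF^m,\qquad D^m=\text{the $p$-completed PD envelope of }J^mF^m .
\]
These are cosimplicial $F^\bullet$-algebras, and $D^\bullet$ is an $S$-algebra.

The ring $B^m$ is universal among prisms over $(\fS,(E))$ that receive a $\delta$-map from $F^m$ sending $J^m$ into $(E)$. It is completely flat over $\fS$ \cite[Proposition 3.13]{BS}, hence flat, as $\fS$ is noetherian. A map from $B^m$ to an object $T$ of the prismatic site of $R$ amounts to $m+1$ lifts of $\Sigma$ to $T$. So $B^\bullet$ is the \v Cech nerve of a weakly initial object, and it computes $\RG_\Delta(R/\fS)$. This is the \v Cech--Alexander complex of \cite[\S4]{BS}, in the form due to Bhatt that is recorded in \cite[\S3.1]{LL1}.

Let $\Fil^hD^m$ be the completed PD filtration. By the local description of $J^m$, the rings $D^m$ and $D^m/\Fil^hD^m$ are $p$-torsion free. PD envelopes commute with flat base change. So $\Fil^hD^\bullet_n$ is the usual crystalline \v Cech--Alexander complex of $\cI^{[h]}$ for $P^\bullet$, tensored termwise with $\Lambda^{\otimes(\bullet+1)}$, where $\Lambda$ is a polynomial ring over $\Z$. Since $\Z\to\Lambda$ has a retraction, $\Z\to\Lambda^{\otimes(\bullet+1)}$ is a cosimplicial homotopy equivalence. Hence $\Fil^hD^\bullet_n$ computes \eqref{poincare}.
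\end{construction}

To globalize, fix a finite affine cover of $X$ and a family $\Sigma$ on each member. On an intersection, use the disjoint union of the relevant families; it generates because $X$ is separated. The construction is then strictly compatible with restriction. Let
\[
\Delta\qquad\text{and}\qquad\Fil^h\cD\subset\cD
\]
be the total complexes of the alternating \v Cech complexes of $B^\bullet_n$ and of $\Fil^hD^\bullet_n\subset D^\bullet_n$. They compute $\RG_\Delta(X/\fS)/p^n$ and $\RG_{\crys}(X_n/S_n,\cI^{[h]})$. In particular $\fM^j=\rH^j(\Delta)$ is a finitely generated $\fS_n$-module. If $A$ is a $p$-torsion free $\fS$-module, then $A\otimes_\fS\Delta$ computes the derived tensor product, because $B^m$ is flat and $\fS$ is regular.

The vanishing of the cohomology of such a total complex in degrees $\le h$ can be checked on the intersections of the cover. When we argue \emph{locally}, $\Delta$ and $\cD$ stand for $B_n^\bullet$ and $D_n^\bullet$ on one intersection $\Spf R$. We often omit the index $m$.

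\subsection{Divided Frobenius and connection}\label{sec-frob}
We will repeatedly use that a ring map from $D$ to a $p$-complete, $p$-torsion free ring is determined by its restriction to $F$.

For $f\in JF$ we have $\varphi(f)=p!\,\gamma_p(f)+p\delta(f)\in pD$. So $\varphi$ extends to $D$, with $\varphi(\gamma_l(f))\in (p^l/l!)D$. The extension lifts Frobenius, since modulo $p$ both $\varphi$ and the $p$-th power map kill $\Fil^1D$. For $h\le p-1$ we obtain
\[
\varphi_h=p^{-h}\varphi\colon\Fil^hD\to D .
\]
This defines the divided Frobenius $\Fil^h\cD\to\cD$, as in \cite{Kato}. (The definitions in \cite{Bre,LL1} perform the same division on other PD thickenings with Frobenius lifts. As usual, two such choices are compared on their product.)

The substitution $u\mapsto u+z$, fixing all the variables $\delta^l(x_{s,a})$, extends to a PD map
\begin{equation}\label{taylor}
D_n\to D_n\langle z\rangle,\qquad x\mapsto\sum_{l\ge0}\nabla^l(x)\,\gamma_l(z).
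\end{equation}
Here $\nabla$ is the PD derivation of $D$ that extends $d/du$ and kills the variables. The sum is finite. The map \eqref{taylor} expresses that $\cD$ is a crystal on the base, so $\nabla$ induces the Gauss--Manin connection on cohomology. We have $\nabla\Fil^hD\subset\Fil^{h-1}D$. Also $\nabla\varphi=pu^{p-1}\varphi\nabla$, since this holds on $F$ and $D$ is $p$-torsion free. As $\varphi(E)=pc$, it follows that
\begin{equation}\label{griffiths}
E\nabla(\Fil^iD)\subset\Fil^iD,\qquad c\nabla\varphi_i(x)=u^{p-1}\varphi_i(E\nabla x)\quad(x\in\Fil^iD).
\end{equation}

\section{Comparing prismatic and crystalline cohomology}\label{sec-comp}

\begin{construction}
We define maps in both directions,
\[
B\xrightarrow{\ \alpha\ }D\xrightarrow{\ \rho\ }S\hot_\fS B,
\]
where the tensor product is $p$-completed. By their uniqueness, they are compatible with the cosimplicial and restriction maps.

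Regard the prism $(D,(p))$ as lying over $(\fS,(E))$ through $\varphi$. The $\delta$-map $\varphi\colon F\to D$ sends $J$ into $pD=\varphi(E)D$. It therefore extends uniquely to a $\delta$-map $\alpha\colon B\to D$, which is $\varphi$-semilinear over $\fS$.

Since $B$ is flat over $\fS$, the ring $S\hot B$ is $p$-torsion free and has the PD ideal $\Fil^1S\hot B$. The map $F\to S\hot B$ sends $J$ into $(E)$, so it extends uniquely to an $S$-algebra map $\rho\colon D\to S\hot B$. For $f\in JF$ we have $\rho(\gamma_l(f))=\gamma_l(E)\otimes(f/E)^l$, and thus
\[
\rho(\Fil^hD)\subset\Fil^hS\hot B\qquad\text{for all }h.
\]
Finally, for $h\le p-1$, define $\alpha_h\colon\Fil^hS\hot B\to D$ by $\alpha_h(s\otimes b)=\varphi_h(s)\alpha(b)$.
\end{construction}

The map $\alpha$ is the one underlying the crystalline comparison \cite[Theorem 5.2]{BS}. For crystalline base prisms, explicit relations between the two kinds of envelopes, and their use in studying Frobenius, are developed by Ogus \cite{Ogus}.

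\begin{lemma}\label{factor}
We have $\rho\alpha(b)=1\otimes\varphi(b)$ for $b\in B$, and $\alpha_h\rho=\varphi_h$ on $\Fil^hD$ for $h\le p-1$.
\end{lemma}

\begin{proof}
The identities $\rho\varphi=(\varphi\otimes\varphi)\rho$ and $\alpha_0\rho=\varphi$ hold on $F$, hence on $D$. Dividing the second by $p^h$ gives $\alpha_h\rho=\varphi_h$. By the first, $\rho\alpha$ and $1\otimes\varphi$ are both maps of prisms $(B,(E))\to(S\hot B,(p))$. They agree on $F$, so they are equal.
\end{proof}

The next result is a case of \cite[Theorem 5.2]{BS} combined with base change. We need it for our explicit map, so we give a proof. It reverses the way \cite{BS} derives the Hodge--Tate comparison from the Cartier isomorphism.

\begin{proposition}\label{crys}
The map $\alpha$ induces a quasi-isomorphism $S\otimes_\fS\varphi^*\Delta\to\cD$.
\end{proposition}

\begin{proof}
We may work locally and, by d\'evissage, take $n=1$. The source is then $S_1\otimes_{\varphi,\cO_K}B^\bullet/E$. By Theorem \ref{BS}(1) and the flatness of $\Omega_R^*$ over $\cO_K$, its cohomology algebra is $S_1\otimes_{\varphi,\cO_K}\Omega^*_R$. The class of $f\in R$ is represented by a lift $\tilde f\in P^0$, which $\alpha$ sends to $\varphi(\tilde f)\equiv\tilde f^p$. Since $\alpha(E)=pc$, the class $df=\beta_E(f)$ goes to $c^{-1}\beta_p(\tilde f^p)$. So in degree $j$ the map is $c^{-j}$ times the isomorphism \eqref{cartier}.
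\end{proof}

\section{Filtrations}\label{sec-fil}

For $0\le h\le p$, Lemma \ref{factor} and \eqref{small} give a commutative square of complexes of $\fS$-modules
\begin{equation}\label{square}
\begin{CD}
\varphi^*\Delta @>{\alpha}>> \cD/\Fil^h\cD\\
@V{\Phi}VV @VV{\rho}V\\
\Delta @>>> \Delta/E^h\Delta .
\end{CD}
\end{equation}
Let $\cN^h$ be the homotopy fiber of the top row. The fiber of the bottom row is $E^h\Delta\simeq\Delta$. Put
\[
Q^h=\Cone(\cN^h\to E^h\Delta).
\]
For $h<p$, the natural projections map the square for $h+1$ to the square for $h$. Multiplication by $E$ on all four corners gives a map in the other direction. We obtain
\[
a\colon Q^{h+1}\to Q^h,\qquad b\colon Q^h\to Q^{h+1},\qquad ab=E .
\]

\begin{lemma}\label{lem-a}
For $0\le h<p$, the map $\rH^j(a)$ is bijective for $j\le h$.
\end{lemma}

\begin{proof}
The cone of $a$ is the cone of $\rho\colon\gr^h\cD\to E^h\Delta/E^{h+1}\Delta$. We show that it has no cohomology in degrees $\le h$, working locally.

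The differentials in \eqref{poincare} vanish on graded pieces. So $\rH^j(\gr^h\cD)$ equals $E^{h-j}\otimes\Omega^j_{R_n}$ for $j\le h$ and is zero for $j>h$. The connecting map $\rH^0(\gr^0\cD)\to\rH^1(\gr^1\cD)$ is $f\mapsto df$. On the other side, Theorem \ref{BS}(1) gives $\rH^j(E^h\Delta/E^{h+1}\Delta)=E^h\otimes\Omega^j_{R_n}$, and the corresponding connecting map is $f\mapsto E\otimes\beta_E(f)=E\otimes df$.

Now $\rho$ is a filtered map of $P^\bullet$-algebras. It is therefore the identity on $\rH^0(\gr^0)=R_n$, and it commutes with connecting maps and products. Hence it sends
\[
E^{h-j}\otimes f_0\,df_1\cdots df_j\longmapsto E^h\otimes f_0\,df_1\cdots df_j .
\]
So $\rho$ is bijective on $\rH^j$ for $j\le h$, and it is trivially injective on $\rH^{h+1}$.
\end{proof}

\begin{lemma}\label{lem-b}
For $0\le h<p$, the map $\rH^j(b)$ is bijective for $j<h$.
\end{lemma}

\begin{proof}
Since $E\colon E^h\Delta\to E^{h+1}\Delta$ is an isomorphism, the cone of $b$ is the cone of
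\begin{equation}\label{hodge}
\varphi^*\Delta/E\longrightarrow\Cone\big(\cD/\Fil^h\cD\xrightarrow{\ E\ }\cD/\Fil^{h+1}\cD\big).
\end{equation}
We work locally and replace $\cD$ by the de Rham complex \eqref{poincare}. In degree $j\le h$, by \eqref{small}, the map $E$ inside the cone is
\[
\Omega^j_{\widetilde R/\fS}/(p^n,E^{h-j})\xrightarrow{\ E\ }\Omega^j_{\widetilde R/\fS}/(p^n,E^{h+1-j}).
\]
This is injective with cokernel $\Omega^j_{R_n}$. In degrees $j>h$ both terms vanish. So the target of \eqref{hodge} is the truncated de Rham complex $\Omega^{\le h}_{R_n}$, and \eqref{hodge} factors as
\[
\varphi^*\Delta/E\xrightarrow{\ \alpha\ }\cO_K\otimes^{\mathbb L}_S\cD=\Omega^\bullet_{R_n}\longrightarrow\Omega^{\le h}_{R_n}.
\]
The first arrow is a quasi-isomorphism, being the base change of Proposition \ref{crys} along $S\to\cO_K$. Thus the cone of $b$ is $\Omega^{>h}_{R_n}[1]$, which has no cohomology in degrees $<h$.
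\end{proof}

\begin{proposition}\label{vanish}
We have $\rH^j(Q^i)=0$ for $j\le i$.
\end{proposition}

\begin{proof}
Let $j\le i$. Both lemmas apply with $h=i+1<p$, so $E=ab$ is bijective on $\rH^j(Q^{i+1})$. This module is derived $E$-complete, because each corner of \eqref{square} is perfect or is killed by a power of $E$. By Nakayama's lemma it vanishes. Lemma \ref{lem-a} with $h=i$ now gives $\rH^j(Q^i)\simeq\rH^j(Q^{i+1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\Phi_i\colon\rH^j(\cN^i)\to\rH^j(E^i\Delta)\simeq\fM^j$ be the induced map. By Proposition \ref{vanish}, it is bijective for $j\le i$ and injective for $j=i+1$. Multiplication by $E^i$ and the projection give maps
\[
\varphi^*\fM^j=\rH^j(\cN^0)\xrightarrow{\ \kappa\ }\rH^j(\cN^i)\xrightarrow{\ \iota\ }\varphi^*\fM^j,
\]
which by construction satisfy $\iota\kappa=E^i$, $\Phi_i\kappa=\Phi$ and $\Phi\iota=E^i\Phi_i$. For $j\le i+1$ we see that $\ker\Phi=\ker\kappa$ is killed by $E^i$. For $j=i$, put $\psi=\iota\Phi_i^{-1}$. Then $\Phi\psi=E^i$ and $\psi\Phi=E^i$. The sequence in (2) is the long exact sequence of $\cN^i\to\varphi^*\Delta\to\cD/\Fil^i\cD$.
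\end{proof}

\begin{remark}
The definition of $\cN^h$ is suggested by the theorem of \cite[\S4]{LL1} that the Nygaard and PD filtrations have the same quotients for $h\le p$. For the Nygaard filtration, the analogue of Proposition \ref{vanish} is deduced from \cite[\S15]{BS} in \cite[\S7.2]{LL1}, where it is credited to Bhatt. Identifying graded pieces with truncations, as in Lemma \ref{lem-a}, goes back to the work of Mazur and Ogus \cite[\S8]{BO}.
\end{remark}

\section{Structure of torsion crystalline cohomology}\label{sec-breuil}

From now on $ei<p-1$. We write $\fM=\fM^i$ and $M=\rH^i(\cD)$.

\subsection{Kisin modules}
The results of this subsection are known, and so are the arguments; see \cite{Min}, \cite[\S6.1]{LL1} and \cite{LL2}.

\begin{lemma}\label{utors}
Let $\fN$ be a finitely generated $\fS_n$-module with a linear map $\Phi\colon\varphi^*\fN\to\fN$ whose kernel is killed by $E^i$. Then $\fN$ has no $u$-torsion.
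\end{lemma}

\begin{proof}
It suffices to show that the submodule $T$ of elements killed by $p$ and by a power of $u$ is zero. Let $(u^r)$ be its annihilator in $k[\![u]\!]$. Then $\varphi^*T\subset\varphi^*\fN$ has annihilator $(u^{pr})$, and $\Phi(\varphi^*T)\subset T$. So $u^r\varphi^*T\subset\ker\Phi$, and $u^{r+ei}$ kills $\varphi^*T$. Hence $(p-1)r\le ei$, which forces $r=0$.
\end{proof}

\begin{corollary}\label{shape}\leavevmode
\begin{enumerate}
\item $\fM$ is a finite direct sum of modules of the form $\fS_m$. In particular, $\Phi$ and $\psi$ are injective in degree $i$.
\item $\rH^i(A\otimes_\fS\Delta)=A\otimes_\fS\fM$ for every $p$-torsion free $\fS$-module $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The relation $\psi\Phi=E^i$ passes to each $\fM/p^{l+1}\fM$, so these modules have no $u$-torsion. Hence each $G_l=p^l\fM/p^{l+1}\fM$ is free over $k[\![u]\!]$. The kernels of the surjections $p^l\colon G_0\to G_l$ thus form a flag of direct summands, and the $l$-th kernel is the image of $\fM[p^l]$. Choose a basis of $G_0$ adapted to this flag, and lift each vector that first occurs in the $m$-th kernel to $\fM[p^m]$. The resulting map $\bigoplus\fS_m\to\fM$ is bijective on $p$-adic graded pieces, hence bijective. It follows that $E$ is injective on $\fM$ and $\varphi^*\fM$, and therefore so are $\psi$ and $\Phi$.

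(2) Let $\fN$ be a finitely generated $\fS_n$-module. If it has no $u$-torsion, the quotients $\fN[p^{l+1}]/\fN[p^l]$ embed in $\fN[p]$ and are free over $\fS/p$. So $\Tor^\fS_r(A,\fN)=0$ for $r\ge1$. A general $\fN$ is an extension of such a module by one of finite length, and $\Tor_2^\fS(A,k)\subset A[p]=0$. So $\Tor^\fS_r(A,\fN)=0$ for $r\ge2$ in all cases. The Tor spectral sequence therefore reduces to
\[
0\to A\otimes\fM^i\to\rH^i(A\otimes\Delta)\to\Tor^\fS_1(A,\fM^{i+1})\to0 .
\]
By Theorem \ref{key}(1) and Lemma \ref{utors}, $\fM^{i+1}$ has no $u$-torsion, so the last term vanishes.
\end{proof}

\subsection{The Breuil module}
By Proposition \ref{crys} and Corollary \ref{shape}(2), the map $\alpha$ identifies $M$ with $S\otimes_\fS\varphi^*\fM$. By Lemma \ref{factor}, the map induced by $\rho$ is
\[
\rho=1\otimes\Phi\colon M\to S\otimes_\fS\fM .
\]
Corollary \ref{shape} also shows that $\rH^i(\Fil^hS\otimes\Delta)=\Fil^hS\otimes\fM$, and that this is a submodule of $S\otimes\fM$.

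\begin{theorem}\label{breuil}
The map $\rH^i(\Fil^i\cD)\to M$ is injective, with image
\[
\Fil^iM=\rho^{-1}(\Fil^iS\otimes_\fS\fM),
\]
and $\varphi_i=\alpha_i\rho$ on it. The quadruple $(M,\Fil^iM,\varphi_i,\nabla)$ is a Breuil module.
\end{theorem}

\begin{proof}
We use the exact sequence of Theorem \ref{key}(2). Since $\psi$ is injective, $\varphi^*\fM^{i-1}\to\rH^{i-1}(\cD/\Fil^i\cD)$ is surjective. It factors through $\rH^{i-1}(\cD)$, so $\rH^i(\Fil^i\cD)\to M$ is injective.

The image $\Fil^iM$ is the kernel of $M\to\rH^i(\cD/\Fil^i\cD)$. It contains $\Fil^iS\cdot M$, and by the same sequence its preimage in $\varphi^*\fM$ is $\psi(\fM)$. As $S=\fS+\Fil^iS$, we get
\begin{equation}\label{coker}
M/\Fil^iM=\varphi^*\fM/\psi(\fM).
\end{equation}
Since $\Phi$ is injective and $\Phi\psi=E^i$, the map $\rho$ embeds this quotient in $\fM/E^i\fM=(S/\Fil^iS)\otimes\fM$. This proves the formula for $\Fil^iM$. The formula for $\varphi_i$ is Lemma \ref{factor}.

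Condition (B1) follows from Corollary \ref{shape}(1), and (B3) from \eqref{griffiths}. The identity in (B2) follows from $\varphi_i(sx)=\varphi_i(s)\varphi(x)$, which holds on $D$. For $y\in\fM$ we have
\[
\varphi_i(1\otimes\psi y)=\alpha_i(E^i\otimes y)=c^i\alpha(y),
\]
and these elements generate $M$.

For (B4), let $\fN$ be one of the modules $p^l\fM$ or $p^l\fM/p^{l+1}\fM$. It is a sum of modules $\fS_m$ and inherits $\Phi$ and $\psi$. The formulas in the theorem define a triple on $S\otimes\varphi^*\fN$, which satisfies (B1), (B2) and \eqref{coker} by the same computations. The sequences $0\to p^{l+1}\fM\to p^l\fM\to p^l\fM/p^{l+1}\fM\to0$ stay exact under $S\otimes\varphi^*(-)$, because $S$ is $p$-torsion free. They stay exact under $\coker\psi$ by the snake lemma. Hence they are exact on $\Fil^i$.
\end{proof}

\section{Comparison with \'etale cohomology}\label{sec-etale}

\subsection{Galois action}
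Let $\C$ be the completion of an algebraic closure of $K$, and choose a compatible system $\pi^\flat\in\cO_\C^\flat$ of $p$-power roots of $\pi$. Then $u\mapsto[\pi^\flat]$ defines a map of prisms $\fS\to\Ainf=W(\cO_\C^\flat)$. It is flat modulo $p^n$, because $\cO_\C^\flat$ is torsion free over $k[\![u]\!]$. Hence $\Acrys/p^n=\Ainf\otimes_\fS S_n$, compatibly with filtrations.

Repeat Construction \ref{envelopes} for $X_{\cO_\C}$ over $\Ainf$, with the same cover and the same generators. By Theorem \ref{BS}(2) and flat base change for PD envelopes, the two resulting cohomology groups in degree $i$ are
\[
L=\Ainf\otimes_\fS\fM,\qquad M_{\crys}=\Acrys\otimes_SM=\Ainf\otimes_\fS M .
\]
The group $G_K$ acts on both envelopes, through $\Ainf$ and trivially on the variables. This induces the natural actions on $L$ and $M_{\crys}$. The semilinear map $\alpha\colon L\to M_{\crys}$ is equivariant, by the uniqueness in its construction. For $g\in G_K$ and $x\in M$ we have
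\begin{equation}\label{action}
g(1\otimes x)=\sum_{l\ge0}\gamma_l\big(g[\pi^\flat]-[\pi^\flat]\big)\otimes\nabla^lx .
\end{equation}
Indeed, by \eqref{taylor} both sides are induced by PD maps on $D_n$, and these agree on $F$.

Put $\Fil^iM_{\crys}=\Acrys\otimes_S\Fil^iM$, extend $\varphi_i$ semilinearly, and define
\[
T_S(M)=(\Fil^iM_{\crys})^{\varphi_i=1}.
\]
Extend $\rho$ linearly to $M_{\crys}\to\Acrys\otimes_{\Ainf}L$, and put $\alpha_i(s\otimes y)=\varphi_i(s)\alpha(y)$ for $s\in\Fil^i\Acrys$ and $y\in L$. By flatness, Theorem \ref{breuil} and Lemma \ref{factor} give
\begin{equation}\label{swap}
\Fil^iM_{\crys}=\rho^{-1}(\Fil^i\Acrys\otimes L),\qquad\alpha_i\rho=\varphi_i,\qquad\rho\alpha_i=\varphi_i\otimes\varphi .
\end{equation}

\subsection{The period map}
Put $V^j=W(\C^\flat)\otimes_\fS\fM^j$ and $V=V^i\supset L$. Since $\C^\flat$ is algebraically closed, $\varphi-1$ is surjective on the finite length module $V^{i-1}$. So Theorem \ref{BS}(3) gives an equivariant identification
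\[
\rH^i_{\et}(X_{\bar\eta},\Z/p^n)=V^{\varphi=1}.
\]

Let $\epsilon\in\cO_\C^\flat$ be a compatible system of primitive $p$-power roots of unity, and set
\[
\mu=[\epsilon]-1,\qquad\nu=\varphi^{-1}(\mu),\qquad\xi=\mu/\nu,\qquad\lambda=\frac{\log[\epsilon]}{\mu}=\sum_{l\ge0}\frac{(-\mu)^l}{l+1}.
\]
Then $\xi\Ainf=E\Ainf$, and $\nu$ is a unit of $W(\C^\flat)$. Modulo $p$ we have $\mu^{p-1}\equiv\xi^p$, so $\mu^{p-1}\in p\Acrys$. Hence the series converges in $1+\Fil^1\Acrys$, and $\lambda$ is a unit of $\Acrys$. The relation $\varphi(\lambda\mu)=p\lambda\mu$ gives $\varphi_1(\lambda\xi)=\lambda$.

\begin{proposition}\label{period}
The map $x\mapsto\lambda^i\alpha(\nu^ix)$ is a $G_K$-equivariant isomorphism $V^{\varphi=1}(i)\to T_S(M)$.
\end{proposition}

\begin{proof}
We write the map as a composite of three bijections:
\[
V^{\varphi=1}\xrightarrow{\ \nu^i\ }L^{\varphi=\xi^i}\xrightarrow{\ (\lambda\xi)^i\otimes\ }(\Fil^i\Acrys\otimes L)^{\varphi_i\otimes\varphi=1}\xrightarrow{\ \alpha_i\ }T_S(M).
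\]
The first two steps are versions of standard arguments; compare \cite[\S\S6.2--6.3]{LL1}.

\emph{Step 1.} Multiplication by $\nu^i$ identifies $V^{\varphi=1}$ with $V^{\varphi=\xi^i}$. We must show that any $y$ in the latter group lies in $L$. The existence of $\psi$ shows that $\varphi$ is bijective on $V$ and that $\xi^iL\subset\varphi(L)$. If $[w]y\in L$ for some $w\in\cO_\C^\flat$, then
\[
\varphi([w^{1/p}]y)=\xi^i[w]y\in\varphi(L),
\]
so $[w^{1/p}]y\in L$. Starting from a power of $\pi^\flat$, we find that $[w]y\in L$ for all $w$ in the maximal ideal. As $L$ is a direct sum of modules $W_m(\cO_\C^\flat)$, inspection of Witt coordinates gives $y\in L$.

\emph{Step 2.} We show that the commutative square
\[
\begin{CD}
L @>{\varphi-\xi^i}>> L\\
@V{(\lambda\xi)^i\otimes}VV @VV{\lambda^i\otimes}V\\
\Fil^i\Acrys\otimes L @>{\varphi_i\otimes\varphi-1}>> \Acrys\otimes L
\end{CD}
\]
is a quasi-isomorphism between its rows. Filtering $L$ by the $p^lL$, we may assume that $L$ is finite free over $\cO_\C^\flat$. As $i\le p-2$, we have $\varphi_i(\Fil^p\Acrys)\subset p\Acrys$. So the bottom row contains the acyclic subcomplex $\Fil^p\Acrys\otimes L\xrightarrow{-1}\Fil^p\Acrys\otimes L$, with quotient $\xi^iL/\xi^pL\to L/\xi^pL$. Since $\lambda$ is a unit, the top row surjects onto this quotient, with kernel
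\[
\xi^{p-i}L\xrightarrow{\ -\xi^i(1-\xi^{-i}\varphi)\ }\xi^pL .
\]
For $m\ge1$, the operator $\xi^{-i}\varphi$ maps $\xi^mL$ into $\xi^{pm-i}L\subset\xi^{m+1}L$. As $L$ is $\xi$-adically complete, $1-\xi^{-i}\varphi$ is bijective on $\xi^{p-i}L$. The kernel is thus acyclic.

\emph{Step 3.} By \eqref{swap}, the source of the third arrow consists of the fixed points of $\rho\alpha_i$, and its target consists of the fixed points of $\alpha_i\rho$. So $\alpha_i$ and $\rho$ are inverse bijections between them.

Finally, let $g\in G_K$ and write $g\nu=v\nu$ with $v\in\Ainf^\times$. Then $g\mu=\varphi(v)\mu$, so $g(\lambda)\varphi(v)=\chi(g)\lambda$, where $\chi$ is the cyclotomic character. Therefore
\[
g\big(\lambda^i\alpha(\nu^ix)\big)=g(\lambda)^i\varphi(v)^i\,\alpha(\nu^igx)=\chi(g)^i\lambda^i\alpha(\nu^igx).
\]
This shows that $T_S(M)$ is stable under $G_K$ and that the map is equivariant.
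\end{proof}

\subsection{Passing from $T_S$ to $T_{\st,\star}$}\label{sec-Tst}
We recall the definition from \cite[\S2.3]{Car}. The ring $\Ast$ is the $p$-completion of $\Acrys\langle Y\rangle$, with the PD filtration defined by $\Fil^1\Acrys$ and $Y$. It carries the operators
\[
\varphi(1+Y)=(1+Y)^p,\qquad N=(1+Y)\frac{d}{dY},\qquad g(1+Y)=\frac{g[\pi^\flat]}{[\pi^\flat]}(1+Y).
\]
It is an $S$-algebra through the $G_K$-invariant element $u=[\pi^\flat]/(1+Y)$. On $M$, put $N=-u\nabla$, and for $0\le j\le i$ put
\[
\Fil^jM=\{x\in M: E^{i-j}x\in\Fil^iM\},\qquad\varphi_j(x)=c^{j-i}\varphi_i(E^{i-j}x).
\]
On $\widehat M=\Ast\otimes_SM$, let $G_K$ act through the first factor and $N$ by the Leibniz rule. Let $\Fil^i\widehat M$ be the sum of the images of $\Fil^{i-j}\Ast\otimes\Fil^jM$, with $\varphi_i=\varphi_{i-j}\otimes\varphi_j$ on the $j$-th term. Then
\[
T_{\st,\star}(M)=(\Fil^i\widehat M)^{\varphi_i=1,\,N=0}.
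\]
The next lemma is the usual passage to horizontal sections; compare \cite[\S8.2]{LL1}.

\begin{lemma}\label{Tst}
The projection $q\colon\widehat M\to M_{\crys}$ that kills the $\gamma_l(Y)$ with $l\ge1$ induces a $G_K$-equivariant isomorphism $T_{\st,\star}(M)\simeq T_S(M)$.
\end{lemma}

\begin{proof}
Filter $\widehat M$ by the divided powers of $Y$. By (B1) this filtration is separated, with graded pieces $\gamma_l(Y)M_{\crys}$. On these pieces $N$ induces $\gamma_l(Y)x\mapsto\gamma_{l-1}(Y)x$. So $N$ is injective on $\ker q$.

Put $z=[\pi^\flat]-u=uY$, and define
\[
\sigma\colon M_{\crys}\to\widehat M,\qquad\sigma(s\otimes x)=\sum_{l\ge0}s\,\gamma_l(z)\otimes\nabla^lx .
\]
The sum is finite by \eqref{taylor}, and $\sigma$ is well defined by Taylor's formula in $S_n$. We have $q\sigma=1$, and $N\sigma=0$ because $Nz=u$. Hence $q\colon\widehat M^{N=0}\to M_{\crys}$ is bijective with inverse $\sigma$. It is equivariant, because $qg\sigma(1\otimes x)$ is the right side of \eqref{action}.

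It remains to match $\Fil^i$ and $\varphi_i$. By Theorem \ref{breuil} and the injectivity of $E$ on $\fM$, we have $\Fil^jM=\rho^{-1}(\Fil^jS\otimes\fM)$ and $\varphi_j=\alpha_j\rho$. With \eqref{swap}, this shows that $q$ maps $\Fil^i\widehat M$ into $\Fil^iM_{\crys}$ and commutes with $\varphi_i$.

For $x\in\Fil^jM$, apply (B3) to $E^{i-j}x$ and use $N(c)=\varphi(NE)$. We get
\[
E\nabla x\in\Fil^jM,\qquad cN\varphi_j(x)=\varphi_j(ENx).
\]
The first relation gives $\nabla\Fil^jM\subset\Fil^{j-1}M$ for $j\ge1$. As $\gamma_l(z)\in\Fil^l\Ast$, the map $\sigma$ preserves $\Fil^i$. The second relation also holds on $\Fil^j\Ast$, where $N\varphi=p\varphi N$. By the Leibniz rule, $cN\varphi_i=\varphi_i\circ EN$ on $\Fil^i\widehat M$, so $\varphi_i$ maps $(\Fil^i\widehat M)^{N=0}$ into $\widehat M^{N=0}$. Thus $q$ identifies $\varphi_i\colon(\Fil^i\widehat M)^{N=0}\to\widehat M^{N=0}$ with $\varphi_i\colon\Fil^iM_{\crys}\to M_{\crys}$, and we take fixed points.
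\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $ei<p-1$ implies $i\le p-2$. Theorem \ref{breuil} gives the injectivity and the Breuil module structure. Lemma \ref{Tst} and Proposition \ref{period} give
\[
T_{\st,\star}(M)\simeq T_S(M)\simeq\rH^i_{\et}(X_{\bar\eta},\Z/p^n)(i).\qedhere
\]
\end{proof}

\end{document}
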